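\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\V{\mathcal V}
\def\Leb{\mathcal L^1}
\def\hd{\dim_{\mathcal H}}
\def\bmu{\boldsymbol\mu}
\def\br{\mathbf r}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On volumes determined by spanning subsets of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $E\subset\R^d$, let $\V(E)$ be the set of determinants of $d$-tuples of vectors from $E$. We show that, among compact sets which span $\R^d$, the critical Hausdorff dimension for $\V(E)$ to have positive Lebesgue measure is $2-\Theta(d^{-1/2})$. If $d-1$ of the vectors are held fixed, the critical dimension is exactly $2-\frac1d$. We also give an application to separated volumes of finite sets.
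\end{abstract}

\maketitle

\section{Introduction}

Problems of Erd\H os type ask how many values a geometric quantity must take on a large finite set. Their continuous counterparts ask how large the Hausdorff dimension of a set must be for those values to fill a set of positive measure. The model is Falconer's distance problem \cite{Fal85}, for which a proof of the conjectured exponent $\frac d2$ has recently appeared \cite{OAI,ILLLR}.

This paper concerns the \emph{volume set}
$$\V(E)=\{\det(x^1,\dots,x^d):x^j\in E\},\qquad E\subset\R^d.$$
Greenleaf, Iosevich and Mourgoglou \cite{GIM} asked for the least exponent $s_\V(d)$ such that $\hd E>s_\V(d)$ forces $\Leb(\V(E))>0$. It was known that $s_\V(2)\le\frac32$ \cite{EHI}. They proved $s_\V(3)\le\frac{13}5$ and conjectured that the truth is $2$. For simplices with all vertices in $E$, Shmerkin and Yavicoli \cite{SY} later obtained the sharp exponent $d-1$; see \cite{GP,BFIOP} for lower dimensional simplices.

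The bound $s_\V(d)\ge d-1$ comes from a hyperplane, on which every determinant vanishes. It says nothing about sets that determine at least one nonzero volume, and it is suggested in \cite{GIM} that for Salem sets the exponent might be as small as $1$. We remove the hyperplane example and assume nothing else. Let $s^*_\V(d)$ be the infimum of those $s$ for which every compact set $E$ that \emph{spans} $\R^d$ and has $\hd E>s$ satisfies $\Leb(\V(E))>0$. Falconer's lattice construction gives $s_\V^*(d)\ge1$, and we know of no published example that does better. Our main result is the following.

\begin{theorem}\label{main}
For every $d\ge3$,
$$2-\sqrt{\frac2{d-1}}\ \le\ s^*_\V(d)\ \le\ 2-\frac1{100\sqrt d}.$$
\end{theorem}

A set of dimension greater than $d-1$ spans $\R^d$, so in particular $s_\V(d)=d-1$ for all $d\ge3$. Theorem \ref{main} follows from the next two results, on taking $m=\lceil\sqrt{2(d-1)}\,\rceil$ in the second.

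\begin{theorem}\label{upper}
Let $d\ge2$. If a compact set $E$ spans $\R^d$ and $\hd E>2-\frac1{100\sqrt d}$, then $\Leb(\V(E))>0$.
\end{theorem}

\begin{theorem}\label{lower}
Let $d\ge3$ and $m\ge2$ be integers, and let $1<s<2-\frac1m-\frac{m-1}{2(d-1)}$. There is a compact set $E$ spanning $\R^d$ with $\hd E\ge s$ and $\Leb(\V(E))=0$.
\end{theorem}

One may also fix $d-1$ of the vectors and treat the determinant as a linear projection of the last one. The threshold for this pinned problem can be found exactly, and its second term has a different order.

\begin{theorem}\label{pinned}
Let $d\ge2$. If a compact set $E$ spans $\R^d$ and $\hd E>2-\frac1d$, then there are $x^1,\dots,x^{d-1}\in E$ with
$$\Leb\big(\{\det(x^1,\dots,x^{d-1},z):z\in E\}\big)>0.$$
For each $s<2-\frac1d$ this fails for some compact spanning set of dimension at least $s$.
\end{theorem}

The square root in Theorem \ref{main} comes from two competing costs. In the example behind Theorem \ref{lower}, the scales between $1$ and $\delta$ are cut into $m$ blocks. The set gains a dimension in the first block by spreading along rays through the origin, at a cost of $1/m$. In later blocks it spreads in direction instead. That costs about $m/d$, because the $i$th term in the expansion of a determinant involves at most $i$ perturbed columns. The proof of Theorem \ref{upper} shows that neither cost can be avoided. Its main step converts the Furstenberg set theorem into a differential inequality between scales, and then applies a sumset estimate to the scales themselves.

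We use two deep results: the thin hyperplane theorem of Bright, Ortiz and Zakharov \cite{BOZ}, which builds on \cite{OSW,Ren}, and the Furstenberg set theorem of Ren and Wang \cite{RW}. The positive half of Theorem \ref{pinned} is a direct combination of the former with Falconer's estimate \cite{Fal82}; \cite{GP} applies \cite{BOZ} to volumes in a similar spirit. Our exponent functions are versions of the branching functions of \cite{KS}, and anisotropic ones appear in \cite{CPZ}. The nested sets in Section \ref{deduction} follow a device from \cite{OAI,ILLLR}. For multiscale counterexamples in projection theory, see \cite{OR}.

We do not determine $s_\V^*(d)$ exactly for any fixed $d$, and we prove nothing new about $s_\V(2)$.

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the scale under consideration, and $X\approx Y$ means $X\lesssim Y\lesssim X$. A measure is $s$-Frostman if balls of radius $r$ have measure $\lesssim r^s$.

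\section{Proof of Theorem \ref{pinned}}

\subsection{Thin hyperplanes}\label{setup}
This subsection is also used for Theorem \ref{upper}. Let $\eta=\frac1d$ or $\eta=\frac1{100\sqrt d}$, according to the theorem being proved. Take an $s$-Frostman measure $\mu$ on $E$ with $2-\eta<s<2$.

Let $V$ be a linear subspace of least dimension with $\mu(V)>0$. Then $\dim V\ge2$. If we fix $d-\dim V$ points of $E$ that span $\R^d$ together with $V$, the determinant becomes a nonzero multiple of the determinant on $V$. Both thresholds increase with $d$, so it suffices to work in $V$. We therefore assume that $\mu$ vanishes on proper subspaces.

After a linear change of variables, the standard basis vectors $e_1,\dots,e_d$ lie in $\supp\mu$. Let $\mu_j$ be the normalized restriction of $\mu$ to a sufficiently small ball about $e_j$, and put $\bmu=\mu_1\times\dots\times\mu_d$. For $x=(x^1,\dots,x^d)\in\supp\bmu$, set
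$$H_i(x)=\spn\{x^k:k\ne i\},\qquad W_{ij}(x)=H_i(x)\cap H_j(x).$$

\begin{theorem}[{\cite[Theorem 4.4]{BOZ}}]\label{boz}
Let $n\ge2$, $0<\sigma<\alpha\le1$ and $\epsilon>0$. Let $\nu_1,\dots,\nu_n$ be compactly supported $\alpha$-Frostman probability measures on $\R^n$ that vanish on affine hyperplanes. Suppose that any $n$ points, one from each support, are affinely independent. Then there are a constant $K$ and a Borel set of $n$-tuples, of product measure at least $1-\epsilon$, with the following property. The $r$-neighborhood of the hyperplane through any of these tuples has $\nu_j$-measure at most $Kr^\sigma$, for all $j$ and all $r>0$.
\end{theorem}

(The quantitative irreducibility assumed in \cite{BOZ} follows from our hypothesis by compactness.) Project the $\mu_j$ from the origin to the hyperplane $\{\sum z_k=1\}$. A cone of aperture $r$ meets $\supp\mu_j$ in a set covered by $O(1/r)$ balls of radius $r$, so the images are $(s-1)$-Frostman. Apply Theorem \ref{boz}, with $\epsilon<1/d$, to each choice of $d-1$ of the images. We obtain a compact set $G\subset\supp\bmu$ with $\bmu(G)>0$ such that
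\begin{equation}\label{thin}
\mu_j\{z:\dist(z,H_i(x))\le r\}\le Kr^{1-\eta}\qquad(i\ne j)
\end{equation}
for all $x\in G$ and $0<r\le1$. For $d=2$ this is just the Frostman bound for the images.

The following lemma is Falconer's argument \cite{Fal82} at a single scale.

\begin{lemma}\label{L2}
Let $\nu$ and $\omega$ be measures of mass at most $1$ on $\R^k$, supported in $\{|z|\lesssim1\}$ and $\{|\Lambda|\approx1\}$ respectively. Suppose that balls of radius $\delta$ have $\nu$-measure $\lesssim\delta^a$, and that cones of aperture $\delta$ have $\omega$-measure $\lesssim\delta^b$. Then, for $1\le R\le1/\delta$,
$$\int\int_{R\le|\tau|\le2/\delta}|\widehat\nu(\tau\Lambda)|^2\,d\tau\,d\omega(\Lambda)\lesssim\delta^{a+b-k}(\delta R)^{1-k}.$$
\end{lemma}

\begin{proof}
Choose a Schwartz function $\chi\ge1$ on $\supp\nu$ with $\widehat\chi$ supported in the unit ball, and put $\nu'=\nu/\chi$. Then $|\widehat\nu(\xi)|^2\lesssim\int_{B(\xi,1)}|\widehat{\nu'}|^2$. For fixed $\xi'$, the conditions $|\tau|\ge R$ and $|\tau\Lambda-\xi'|\le1$ confine $\Lambda$ to a double cone of aperture $O(1/R)$, and then confine $\tau$ to an interval of length $O(1)$. These pairs have measure $\lesssim\delta^b(\delta R)^{1-k}$. Finally, $\int_{|\xi'|\lesssim1/\delta}|\widehat{\nu'}|^2\lesssim\delta^{a-k}$ by Plancherel's theorem.
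\end{proof}

Now let $\eta=1/d$. Write $\det(x)=\Lambda\cdot x^d$, where $\Lambda=\Lambda(x^1,\dots,x^{d-1})$ is normal to $H_d(x)$. Restrict $\mu_1\times\dots\times\mu_{d-1}$ to the projection of $G$, and let $\omega$ be its image under $\Lambda$. If two tuples have normals at an angle $O(\delta)$, every entry of one lies within $O(\delta)$ of the hyperplane spanned by the other. So \eqref{thin} shows that Lemma \ref{L2} applies to $\nu=\mu_d$ with $a=s$ and $b=(d-1)(1-\eta)$. Since $a+b>d$, we may take $R=1/\delta$ and sum over dyadic $\delta$. For $\omega$-almost every $\Lambda$, the image of $\mu_d$ under $z\mapsto\Lambda\cdot z$ therefore has an $L^2$ density. This proves the first assertion of Theorem \ref{pinned}.

\subsection{Sharpness}
Put $n=d-1$ and $\Omega=\{e^u(1,y):u\in[0,1],\ y\in[0,1]^n\}$. Consider a sequence of nonnegative functions $f_N$ on $\Omega$, each bounded and continuous almost everywhere. Call it \emph{$s$-admissible} if $f_N\,dx\to dx$ weakly and the measures $f_N\,dx$ are $s$-Frostman uniformly in $N$. We use a standard iteration.

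\begin{lemma}\label{iterate}
Let $0<s'<s<d$, and let $(f^{(k)}_N)_N$ be $s$-admissible for $k=1,2,\dots$. There are integers $N_k\to\infty$ and a compact set $E$ spanning $\R^d$ such that $\hd E\ge s'$ and $E\subset\supp f^{(k)}_{N_k}$ for all $k$.
\end{lemma}

\begin{proof}
If $g\ge0$ is bounded and continuous almost everywhere, then $gf^{(k)}_N\,dx\to g\,dx$ weakly as $N\to\infty$. The $s'$-energies also converge, because pairs at distance less than $r$ contribute $O_{g,k}(r^{s-s'})$ uniformly in $N$.

Fix $d$ closed balls in $\Omega$ such that any $d$ points, one from each ball, are linearly independent. Put $g_0=1_\Omega$ and $g_k=g_{k-1}f^{(k)}_{N_k}$. Choose $N_k\ge k$ so large that the masses and $s'$-energies of the $g_k$ stay bounded, and their masses in the $d$ balls stay bounded below. Let $E$ be the support of a weak limit point of $g_k\,dx$.
\end{proof}

Let $0<\alpha<1-\frac1d$. For small $\delta$ put $q=\lceil\delta^{-\alpha/n}\rceil$ and $p=\lceil\delta^{-1/d}\rceil$, and consider the subsets of $\Omega$ given by
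$$X_\delta=\{e^u(1,y):y\in q^{-1}\Z^n+[0,\delta]^n\},\qquad Z_\delta=\big(p^{-1}\Z\times(pq)^{-1}\Z^n\big)+[0,\delta]^d.$$
Their normalized indicator functions are $(1+\alpha)$-admissible as $\delta\to0$. Indeed, for $\delta\le r\le1$, the masses of a ball of radius $r$ are at most constant multiples of
$$r\max\{r,q^{-1}\}^n\qquad\text{and}\qquad\max\{r,p^{-1}\}\max\{r,(pq)^{-1}\}^n.$$
The logarithms of these expressions are convex in $\log r$. Both expressions are $\lesssim r^{1+\alpha}$ at $r=\delta$ and at $r=1$, and hence in between. Smaller balls cause no difficulty, since the densities are constant on the pieces.

Fix $x^k=e^{u_k}(1,y^k)\in X_\delta$ for $k\le n$. For $z\in Z_\delta$,
$$e^{-u_1-\dots-u_n}\det(x^1,\dots,x^n,z)\in(pq^n)^{-1}\Z+O(\delta).$$
So these determinants lie in a set of measure $\lesssim pq^n\delta\approx\delta^{1-\alpha-1/d}$, which tends to $0$.

List the open rational balls as $B_1,B_2,\dots$, each appearing infinitely often. Apply Lemma \ref{iterate}, where the $k$th sequence uses $Z_\delta$ on $B_k$ and $X_\delta$ outside $B_k$. Let $x^1,\dots,x^n\in E$, and let $B$ be a rational ball whose closure contains none of them. Then $\{\det(x^1,\dots,x^n,z):z\in E\cap B\}$ is null. Such balls cover $E\setminus\{x^1,\dots,x^n\}$, which completes the proof of Theorem \ref{pinned}.

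\section{Proof of Theorem \ref{lower}}\label{example}

Keep $n=d-1$ and $\Omega$ as above, and choose $\alpha$ with
\begin{equation}\label{alpha}
s-1<\alpha<1-\frac1m-\frac{m-1}{2n}.
\end{equation}
For a large integer $M$, put $\epsilon=1/M$, $q=\lceil M^{\alpha/n}\rceil$ and $L=\lceil M^{1/n}\rceil$. Note that $qL\le M$. Define $U=\epsilon\{0,\dots,M-1\}$ and
$$Y=\Big\{\frac{a_0}q+\sum_{i=1}^{m-1}\epsilon^i\frac{a_i}{qL}:\ a_0\in\{0,\dots,q-1\}^n,\ a_i\in\{0,\dots,qL-1\}^n\Big\}.$$
Let $F_M$ be the image of $(U\times Y)+[0,\epsilon^m]^d$ under $(u,y)\mapsto e^u(1,y)$.

The normalized indicators of the $F_M$ are $(1+\alpha)$-admissible. Weak convergence is clear, and we check the Frostman bound in the coordinates $(u,y)$. Fixing the element of $U$ and the digits $a_0,\dots,a_{i-1}$ confines a point to a cube of side $\epsilon^i$. This cube has mass
$$M^{-1}q^{-n}(qL)^{-n(i-1)}\le\epsilon^{i(1+\alpha)}.$$
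A ball of radius $r\in[\epsilon,1]$ has mass $\lesssim r\max\{r^n,\epsilon^\alpha\}\le r^{1+\alpha}$. A ball of radius $\epsilon^i\rho$, with $1\le i<m$ and $\epsilon\le\rho\le1$, meets $O(1)$ cubes of side $\epsilon^i$. It contains a fraction $\lesssim\max\{\rho^n,\epsilon^{1+\alpha}\}\le\rho^{1+\alpha}$ of the mass of each. Below the scale $\epsilon^m$ the density is constant on each cube.

For $x^k=e^{u_k}(1,y^k)$ we have
$$\det(x^1,\dots,x^d)=e^{u_1+\dots+u_d}\det(y^2-y^1,\dots,y^d-y^1).$$
If all $u_k\in U$, the first factor takes at most $dM$ values. If all $y^k\in Y$, multilinearity expands the second factor as
$$\sum_{i=0}^{m-1}c_i\epsilon^i+O(\epsilon^m),\qquad|c_i|\lesssim1,\qquad c_i\in q^{-n}L^{-i}\Z.$$
Here we used that a term of order $\epsilon^i$ takes a digit other than $a_0$ from at most $i$ columns. Therefore
\begin{equation}\label{small}
\Leb(\V(F_M))\lesssim M\epsilon^m\prod_{i=0}^{m-1}q^nL^i\approx M^{1-m+\alpha m+\frac{m(m-1)}{2n}}.
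\end{equation}
The exponent is negative by \eqref{alpha}. Lemma \ref{iterate} now proves Theorem \ref{lower}.

\section{Proof of Theorem \ref{upper}}

The case $d=2$ is contained in Theorem \ref{pinned}. Let $d\ge3$ and $\eta=\frac1{100\sqrt d}$, and keep the notation of Section \ref{setup}.

\subsection{Reduction to one scale}\label{deduction}
Let $t_0$ be the largest power of $2$ not exceeding $1/d$. Given a small $\delta$, define the \emph{type} of $z\in\supp\mu_j$ as the least $t\in\{t_0,2t_0,4t_0,\dots,1\}$ such that
$$\mu_j\{z':\angle(z,z')<\delta^r\}\le\delta^{3r/2}\qquad\text{for all }r\in(t,1].$$
The type of a tuple is the largest type of its entries. In the example of Section \ref{example}, with $\delta=\epsilon^m$, the role of $t$ is played by $1/m$.

\begin{proposition}\label{onescale}
Let $\gamma>0$ and $K'\ge1$. There is $\epsilon_0>0$ such that the following holds for small $\delta$. Consider the tuples $x$ that satisfy \eqref{thin}, with constant $K'$, for $\delta\le r\le1$. Outside a set of $\bmu$-measure at most $\delta^{\epsilon_0}$, such a tuple of type $t$ satisfies, for all $i\ne j$,
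\begin{equation}\label{slab}
\mu_j\{z:\dist(z,H_i(x))\le\delta\}\le\delta^{1-t/16-\gamma}.
\end{equation}
If moreover $t>t_0$ and $x^j$ has type $t$, then
\begin{equation}\label{ball}
\mu_j\{z:\dist(z-x^j,W_{ij}(x))\le\delta\}\le\delta^{1+t/6-\gamma}.
\end{equation}
\end{proposition}

We first deduce Theorem \ref{upper}. Put $\gamma=\frac1{100d}$, and define scales by $\delta_0=\frac12$ and $\delta_n=\delta_{n+1}^{1-\gamma}$. Let $G_n$ be the union of the dyadic cubes in $(\R^d)^d$ that meet $G$ and have the largest dyadic side length not exceeding $\delta_n^{\gamma/d^2}$. These sets decrease to $G$, and $G_n$ consists of $O(\delta_n^{-\gamma})$ cubes. There are constants $N$ and $K'$ such that every tuple in $G_{n+N}\cap\supp\bmu$ satisfies \eqref{thin}, with constant $K'$, for $r\ge\delta_{n+1}$.

Take a Schwartz function $\psi$ on $\R$ with $\widehat\psi=1$ on $[-1,1]$ and $\widehat\psi=0$ off $[-2,2]$. Put $\psi_n=\delta_n^{-1}\psi(\cdot/\delta_n)$. For a Borel set $P$ of tuples, let $\nu_P$ be the image of $\bmu|_P$ under the determinant. We will show that $\nu_{G_n}*\psi_n$ converges in $L^1_{\rm loc}$. Its weak limit is $\nu_G$, a nonzero measure on $\V(E)$, so this proves the theorem.

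Fix a large $n$ and write $\delta=\delta_{n+1}$. Split $G_n$ by cube and by the types of the $d$ entries. This gives $O(\delta^{-\gamma})$ product sets $P$. For each of them, of type $t$ say, we define a subset $P'$ such that
\begin{equation}\label{piece}
\|\nu_{P'}*(\psi_{n+1}-\psi_n)\|_2^2\lesssim\delta^{7\gamma}.
\end{equation}

\emph{Suppose $t=t_0$.} Let $P'$ consist of the tuples in $P$ that satisfy \eqref{slab} for $i=d$ and all $j<d$. This condition does not involve $x^d$. As in Section \ref{setup}, Lemma \ref{L2} applies with $k=d$, $R=\delta^{\gamma-1}$, $a=2-\eta$ and $b=(d-1)(1-t_0/16-\gamma)$. The resulting exponent is at least $1-\eta-\frac1{16}-2d\gamma>\frac12$. Plancherel's theorem and the Cauchy--Schwarz inequality give \eqref{piece}.

\emph{Suppose $t>t_0$.} Choose $j$ such that the $j$th entries have type $t$, and choose any $i\ne j$. Let $P'$ consist of the tuples in $P$ that satisfy \eqref{ball}, and that satisfy \eqref{slab} with $i$ and $j$ interchanged. Fix the entries other than $x^i$ and $x^j$. The first condition then involves only $x^j$ and the second only $x^i$, so the section of $P'$ is a product. Moreover $\det(x)=\Lambda\cdot x^j$, where $\Lambda$ is normal to $H_j(x)$ and lies in the fixed plane $W_{ij}^\perp$. Apply Lemma \ref{L2} in this plane, with $R=\delta^{\gamma-1}$, $a=1+t/6-\gamma$ and $b=1-t/16-\gamma$. Since $t>1/d$, the exponent is $\frac{5t}{48}-3\gamma\ge7\gamma$. Integrating over the fixed entries gives \eqref{piece}.

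By Proposition \ref{onescale}, the part of $G_n$ outside the sets $P'$ has measure at most $\delta^{\epsilon_0}+\bmu(G_n\setminus G_{n+N})$. Hence, on any bounded interval $I$,
$$\|\nu_{G_{n+1}}*\psi_{n+1}-\nu_{G_n}*\psi_n\|_{L^1(I)}\lesssim\delta_{n+1}^{2\gamma}+\delta_{n+1}^{\epsilon_0}+\bmu(G_n\setminus G_{n+N}).$$
The last terms sum to at most $N$, so the right side is summable. It remains to prove Proposition \ref{onescale}.

\subsection{Exponents}
Suppose that the proposition is false. Then, along a sequence $\delta\to0$, there are sets $\Gamma=\Gamma_\delta$ of offending tuples with $\bmu(\Gamma)=\delta^{o(1)}$. We may assume that the types of the entries, and the inequality that fails, are the same throughout. Let $t$ be the type of the tuples.

Given $x$, write $z=\sum_k\lambda_k(z)x^k$. For $\br\in[0,2]^d$, define the box
$$B_j(x,\br)=\{z\in\supp\mu_j:\ |\lambda_j(z)-1|\le\delta^{r_j},\ \ |\lambda_k(z)|\le\delta^{r_k}\ (k\ne j)\}.$$

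\begin{lemma}\label{profile}
After passing to a subsequence, and to subsets of measure $\delta^{o(1)}$, there are functions $h_j$ on $[0,2]^d$ with
$$\mu_j(B_j(x,\br))=\delta^{h_j(\br)+o(1)}\qquad\text{uniformly in $\br$ and $x\in\Gamma$.}$$
Each $h_j$ vanishes at $0$, is nondecreasing and $1$-Lipschitz in each variable, and is submodular:
$$h_j(\br\vee\br')+h_j(\br\wedge\br')\le h_j(\br)+h_j(\br').$$
\end{lemma}

\begin{proof}
Fix the entries $x^k$ with $k\ne j$. Write $z=c_je_j+\sum_{k\ne j}c_kx^k$, and use the coordinates $\xi_j=c_j$ and $\xi_k=c_k/c_j$. They do not depend on $x^j$, and
$$|\lambda_j(z)-1|\approx|\xi_j(z)-\xi_j(x^j)|,\qquad|\lambda_k(z)|\approx|\xi_k(z)-\xi_k(x^j)|.$$
Let $Q_{\br}$ be the dyadic rectangle in these coordinates that contains $x^j$ and has sides $\approx c\delta^{r_k}$. For small $c$ and large $C$ we have $Q_{\br}\subset B_j(x,\br)\subset CQ_{\br}$ on $\supp\mu_j$.

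The dilates $CQ_{\br}$ overlap boundedly. So the tuples with $\mu_j(Q_{\br})\le\delta^\epsilon\mu_j(CQ_{\br})$ have measure $O(\delta^\epsilon)$. Those with $\mu_j(Q_{\br})\le\delta^{2d+1}$ have measure $O(\delta)$. Discard these tuples, pigeonhole, and diagonalize over rational $\br$. Then $Q_{\br}$ and $B_j(x,\br)$ both have measure $\delta^{h_j(\br)+o(1)}$ for all $x\in\Gamma$.

Choose $x$ at random according to $\bmu$ conditioned on $\Gamma$. The entropy of $Q_{\br}$, conditioned on the entries other than $x^j$, is $(h_j(\br)+o(1))\log(1/\delta)$. The upper bound follows by counting rectangles. For the lower bound, note that the conditional probability of $Q_{\br}$ is at most $\mu_j(Q_{\br})/\mu_j(\Gamma')$, where $\Gamma'$ is the section of $\Gamma$. By Jensen's inequality, the mean of $\log(1/\mu_j(\Gamma'))$ is at most $\log(1/\bmu(\Gamma))$.

The stated properties of $h_j$ are now the basic inequalities for entropy. Extend $h_j$ by continuity. The convergence is uniform in $\br$ because the boxes are monotone in $\br$.
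\end{proof}

In particular, changing the sides of a box by constant factors does not affect its exponent. Put $\one_j=\sum_{k\ne j}e_k$ and
$$p_{ij}(T)=h_j(Te_i)\quad(i\ne j),\qquad A_j(r)=h_j(r\one_j).$$
These are the exponents of a slab about $H_i(x)$ and of a cone about $x^j$. By \eqref{thin}, the Frostman condition and the definition of type, for $T,r\le1$ we have
\begin{equation}\label{facts}
p_{ij}(T)\ge(1-\eta)T,\qquad h_j(r\one_j+re_j)\ge(2-\eta)r,\qquad A_j(r)\ge\tfrac32r\ \text{ if }r>t.
\end{equation}
If $x^j$ has type $t>t_0$, then also
\begin{equation}\label{tau}
A_j(\tau)\le\tfrac32\tau\qquad\text{for some }\tau\in[t/2,t].
\end{equation}
To reach a contradiction, it suffices to prove
\begin{equation}\label{goal}
p_{ij}(1)\ge1-\frac t{16},\qquad\text{and}\qquad h_j(e_i+e_j)\ge1+\frac t6\ \text{ whenever \eqref{tau} holds.}
\end{equation}

\subsection{Two geometric inequalities}
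The first is a form of Kaufman's double counting argument \cite{Kau}.

\begin{lemma}\label{kaufman}
For $i\ne j$ and $0\le\kappa\le\tau\le T\le1$,
$$h_j\Big(Te_i+\kappa e_j+\tau\sum_{l\ne i,j}e_l\Big)\ge\min_{l\ne i,j}\ \min_{\tau\le r\le T}\big[h_j(r\one_j+\kappa e_j)+p_{il}(T-r)\big].$$
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and split the box on the left according to $\max_{l\ne i,j}|\lambda_l(z)|$. The part where the maximum is at most $\delta^T$ is controlled by the term $r=T$. The rest is covered by $O_\epsilon(1)$ pieces. On each piece the maximum is attained at a fixed $l$ and lies in $(\delta^{r+\epsilon},\delta^r]$, for a fixed $r\in[\tau,T]$.

Fix all entries except $x^l$, such that the section of $\Gamma$ is nonempty. The piece lies in the set
$$\{z:\angle(z,x^j)\lesssim\delta^r,\ |z-x^j|\lesssim\delta^\kappa\}.$$
This set does not depend on $x^l$, and its measure is $\delta^{h_j(r\one_j+\kappa e_j)+o(1)}$.

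Now fix $z$. If $z$ is in the piece, then $\dist(z,W_{il})\gtrsim\delta^{r+\epsilon}$ and $\dist(z,H_i(x))\lesssim\delta^T$. This determines the hyperplane $H_i(x)\supset W_{il}$ up to an angle $O(\delta^{T-r-\epsilon})$. So the $x^l$ for which $x\in\Gamma$ and $z$ is in the piece have measure at most $\delta^{p_{il}(T-r)-\epsilon-o(1)}$. Integrate the measure of each piece over $\Gamma$, use $\bmu(\Gamma)=\delta^{o(1)}$, and let $\epsilon\to0$.
\end{proof}

The second inequality rests on the following theorem. Write $\pi_\theta(u,v)=v-\theta u$.

\begin{theorem}[{\cite[Theorem 4.1]{RW}}]\label{rw}
Let $0<\alpha\le2$, $0<\sigma\le1$ and $\zeta<\min\{\alpha,\frac{\alpha+\sigma}2,1\}$. For all sufficiently small $\epsilon>0$, the following holds when $\rho$ is small. Let $\nu$ and $\omega$ be measures of mass at most $1$ on fixed bounded subsets of $\R^2$ and $\R$, with $\omega(\R)\ge\rho^\epsilon$. Suppose that balls of radius $r\in[\rho,1]$ have measure at most $\rho^{-\epsilon}r^\alpha$ and $\rho^{-\epsilon}r^\sigma$ respectively. Then there is $\theta\in\supp\omega$ such that, whenever $\nu(Z)\ge\rho^\epsilon$, at least $\rho^{-\zeta}$ intervals of length $\rho$ are needed to cover $\pi_\theta(Z)$.
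\end{theorem}

This is the usual projection form of the cited result, which is restated in \cite[Theorem 1.1]{OS}. Indeed, suppose that every $\theta$ had a bad set $Z_\theta$. Pigeonholing gives a $(\rho,\sigma,\rho^{-O(\epsilon)})$-set $\Theta$ of slopes and a $(\rho,\alpha,\rho^{-O(\epsilon)})$-set of squares, each meeting $Z_\theta$ for at least $\rho^{O(\epsilon)}\#\Theta$ slopes. The $O(\rho^{-\zeta}\#\Theta)$ tubes covering the sets $Z_\theta$ then violate the Furstenberg estimate.

\begin{lemma}\label{diff}
Let $i,j,l$ be distinct, let $g(T,r)=h_j(Te_i+re_l)$, and let $0<r<T<1$. Suppose that $g$ is differentiable at $(T,r)$ with gradient $(a,\beta)$, and that $p_{il}$ has derivative $\sigma$ at $T-r$. If $\beta>0$ and $\sigma>0$, then $a\ge\min\{1,\sigma+\beta\}$.
\end{lemma}

\begin{proof}
Fix the entries other than $x^j$ and $x^l$, such that the section of $\Gamma$ has measure $\delta^{o(1)}$. Modulo $\spn\{x^k:k\ne i,j,l\}$, write $z=c_je_j+c_le_l+c_ix^i$, and map $z$ to
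$$(u,v)=(c_l,c_i)/(c_j+c_l).$$
The supports of $\mu_j$ and $\mu_l$ go to small neighborhoods of $(0,0)$ and $(1,0)$. The hyperplane $H_i(x)$ goes to the line $v=\ell(u)$ through the images of $x^j$ and $x^l$. On both supports $|\lambda_i|\approx|v-\ell(u)|$, and on $\supp\mu_j$ we have $|\lambda_l|\approx|u-u(x^j)|$.

Sort the pairs $(x^j,x^l)$ into cells by recording three grid intervals. The first has length $\delta^r$, contains $u(x^j)$, and has left endpoint $u_0$. The second has length $\delta^{T-r}$ and contains the slope of $\ell$. The third has length $\delta^T$ and contains $\ell(u_0)$. Let $\ell_0$ be the line given by the left endpoints of the last two. The cell lies in $Q\times S$, where
\begin{gather*}
Q=\{z\in\supp\mu_j:|u-u_0|\le2\delta^r,\ |v-\ell_0(u)|\le4\delta^T\},\\
S=\{z\in\supp\mu_l:|v-\ell_0(u)|\le4\delta^{T-r}\}.
\end{gather*}
A pair in $Q\times S$ determines the three intervals up to $O(1)$ choices, so these products overlap boundedly. Hence some cell meets $\Gamma$ in a set $\Gamma'$ of measure at least $\delta^{o(1)}\mu_j(Q)\mu_l(S)$. Comparing with the boxes of any pair in $\Gamma'$ gives
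$$\mu_j(Q)=\delta^{g(T,r)+o(1)},\qquad\mu_l(S)=\delta^{p_{il}(T-r)+o(1)}.$$

Rescale $Q$ and $S$ by the maps
$$\tilde z=\Big(\frac{u-u_0}{\delta^r},\frac{v-\ell_0(u)}{\delta^T}\Big)\quad(z\in Q),\qquad\theta(z)=\delta^{r-T}\,\frac{v-\ell_0(u)}{u-u_0}\quad(z\in S).$$
Let $\nu$ and $\omega$ be the images of the normalized restrictions $\mu_j|_Q$ and $\mu_l|_S$. For $(x^j,x^l)\in\Gamma'$, the rescaled line $\ell$ has slope $\theta+O(\delta^r)$, where $\theta=\theta(x^l)$. Take a small $w\in(0,r)$ and put $\rho=\delta^w$. Lemma \ref{profile} gives, for $0\le w'\le w$,
\begin{align*}
\nu(B(\tilde x^j,\delta^{w'}))&\le\delta^{g(T+w',r+w')-g(T,r)-o(1)},\\
\omega(B(\theta,\delta^{w'}))&\le\delta^{p_{il}(T-r+w')-p_{il}(T-r)-o(1)},\\
\nu\{\tilde z:|\pi_\theta(\tilde z)-\pi_\theta(\tilde x^j)|\le C\rho\}&\ge\delta^{g(T+w,r)-g(T,r)+o(1)}.
\end{align*}
Given $\epsilon>0$, choose $w$ so small that the three differences are within $\epsilon w/2$ of $(a+\beta)w'$, $\sigma w'$ and $aw$.

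Restrict $\nu$ to the points $x^j$ that occur in $\Gamma'$. Restrict $\omega$ to those $x^l$ whose section in $\Gamma'$ has normalized measure at least $\rho^\epsilon$. For small $\delta$, the first two bounds give the hypotheses of Theorem \ref{rw} with $\alpha=a+\beta$. By the third bound, the projection of each section is covered by $\rho^{-a-\epsilon}$ intervals of length $\rho$. The same holds, up to a constant, for slopes within $\rho$ of $\theta(x^l)$. As $\epsilon$ is arbitrary,
$$a\ge\min\Big\{a+\beta,\frac{a+\beta+\sigma}2,1\Big\}.$$
Since $\beta>0$, the lemma follows.
\end{proof}

\subsection{Sums of scales}
In this subsection $|\cdot|$ denotes Lebesgue measure on the line.

\begin{lemma}\label{scales}
Let $j\mapsto l(j)$ be a map from a finite set to itself. Let $\varphi_j:(0,T_1)\to[0,1]$ and $\beta_j:(0,t)\to[0,1]$ be measurable, with
$$\int_0^T\varphi_j\le\eta T\quad(T\le T_1),\qquad\int_0^t\beta_j\ge\frac t{3d}.$$
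Suppose that, for almost every $(T,r)$ with $r<T$, $\varphi_j(T)>0$ and $\beta_j(r)>0$,
\begin{equation}\label{back}
\varphi_{l(j)}(T-r)\ge\min\{1,\varphi_j(T)+\beta_j(r)\}.
\end{equation}
Put $m=\lceil16\eta d\rceil$. Then each $\varphi_j$ vanishes almost everywhere beyond $(2m+2)t$.
\end{lemma}

\begin{proof}
Let $R_j\subset[0,t]$ be the support of the measure $\beta_j(r)\,dr$, and put $w_j=|R_j|/t\ge\frac1{3d}$. The set $\{\beta_j>1/(4dw_j)\}$ has positive measure; let $r_j^*>0$ be one of its density points. For $0<\lambda\le1$, let $U_j(\lambda)$ be the largest open subset of $(0,T_1)$ on which $\varphi_j\ge\lambda$ almost everywhere.

By \eqref{back} and Fubini's theorem, if $T\in U_j(\lambda)$ and $T>t$, then
\begin{equation}\label{steps}
T-R_j\subset U_{l(j)}(\lambda),\qquad T-r_j^*\in U_{l(j)}\Big(\min\Big\{1,\lambda+\frac1{4dw_j}\Big\}\Big).
\end{equation}
Call these a \emph{wide step} and a \emph{point step}. Any compact set $S\subset U_j(\lambda)$ can be translated by finitely many point steps until it lies in $(0,t+\diam S]$. Therefore
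\begin{equation}\label{density}
\lambda|S|\le\eta(t+\diam S).
\end{equation}

Suppose that, for some $\lambda>0$, the set $Z=\{T>(2m+2)t:\varphi_j(T)\ge\lambda\}$ has positive measure. The function $T\mapsto|\{r:\beta_j(r)>0,\ T+r\in Z\}|$ is continuous and not identically zero. By \eqref{back}, $U_{l(j)}(\lambda)$ therefore contains a point beyond $(2m+1)t$. From this point we can take $2m$ steps, at the indices $l(j),l(l(j)),\dots$. Let $w$ be the largest value of $w_k$ among these $2m$ indices.

If $w>4\eta$, take one wide step where $w$ is attained, and point steps elsewhere. We reach a set of measure $wt$ and diameter at most $t$, at a level at least $\min\{1,m/(4dw)\}$. Then \eqref{density} gives $\min\{w,m/(4d)\}\le2\eta$, which is false.

If $w\le4\eta$, the first $m$ point steps raise the level to $1$. Take $m$ wide steps after them. We reach a set $S$ at level $1$ that is a reflected translate of a sum of $m$ of the sets $R_k$. Order the summands by their diameters $D_1\le\dots\le D_m\le t$, and translate each to have minimum $0$. Let $S_k$ be the sum of the first $k$ of them, with $S_0=\{0\}$.

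We follow an argument of Ruzsa and Lev \cite{Ruz,Lev}. Since $S_k\supset S_{k-1}+\{0,D_k\}$, every residue class modulo $D_k$ that meets $S_k$ contains more points of $S_k$ than of $S_{k-1}$. Each of the first $k$ summands embeds in the circle $\R/D_k\Z$, up to a null set. Raikov's inequality \cite{Rai} states that nonempty compact subsets of a circle of length $D$ satisfy $|X+Y|\ge\min\{D,|X|+|Y|\}$. It follows that
$$|S_k|-|S_{k-1}|\ge\min\Big\{D_k,\frac{kt}{3d}\Big\}.$$
The right side is at least $t/(3d)$. It is also at least $kD_k/(3d)$, since $k\le m\le3d$. As the $D_k$ are nondecreasing, summing gives $|S|\ge\frac{m}{3d}t$ and $|S|\ge\frac m{6d}\diam S$. Hence $|S|\ge\frac m{9d}(t+\diam S)$. This contradicts \eqref{density}, because $m\ge16\eta d$.
\end{proof}

\subsection{Proof of \eqref{goal}}
Fix $i$. For $j\ne i$ put $\varphi_j=1-p_{ij}'$, which takes values in $[0,1]$. By \eqref{facts}, $\int_0^T\varphi_j\le\eta T$.

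Suppose that the first inequality in \eqref{goal} fails. Let $T_1<1$ be the first point at which $\max_j\int_0^{T_1}\varphi_j=t/16$. Then $T_1\ge t/(16\eta)>t$. Lemma \ref{kaufman} and \eqref{facts} give, for every $j\ne i$,
$$h_j\Big(T_1e_i+t\sum_{l\ne i,j}e_l\Big)\ge\min_{t\le r\le T_1}\Big[\frac32r+T_1-r-\frac t{16}\Big]\ge p_{ij}(T_1)+\frac t3.$$
By submodularity, there is an index $l=l(j)\ne i,j$ with
$$h_j(T_1e_i+te_l)-p_{ij}(T_1)\ge\frac t{3d}.$$
Let $g(T,r)=h_j(Te_i+re_l)$, and put $\beta_j(r)=\partial_rg(T_1,r)$ for $0<r<t$. Then $\int_0^t\beta_j\ge t/(3d)$.

The function $g$ is Lipschitz, hence differentiable almost everywhere. For almost every $(T,r)$ with $T<T_1$ and $r<t$, submodularity gives
$$\partial_rg(T,r)\ge\beta_j(r),\qquad\partial_Tg(T,r)\le1-\varphi_j(T).$$
Suppose that $r<T$, $\varphi_j(T)>0$ and $\beta_j(r)>0$. If $\varphi_l(T-r)=1$, then \eqref{back} is trivial. Otherwise Lemma \ref{diff} gives $1-\varphi_j(T)\ge1-\varphi_l(T-r)+\beta_j(r)$, which again implies \eqref{back}. So Lemma \ref{scales} applies, and
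$$\int_0^{T_1}\varphi_j\le\eta(2m+2)t\le(32\eta^2d+4\eta)\,t<\frac t{16}$$
for all $j\ne i$. This contradicts the choice of $T_1$, and proves the first inequality in \eqref{goal}.

Now assume \eqref{tau}. For $\tau\le r\le1$ we claim that
$$h_j(r\one_j+\tau e_j)\ge r+(1-2\eta)\tau.$$
If $r\le2\tau$, the left side is at least $(2-\eta)r-(r-\tau)$, by \eqref{facts} and the Lipschitz bound. If $r>2\tau\ge t$, it is at least $A_j(r)\ge\frac32r$. This proves the claim.

We have just shown that $p_{il}(1-r)\ge1-r-t/16$ for all $l\ne i$. Lemma \ref{kaufman}, with $\kappa=\tau$ and $T=1$, therefore gives
$$h_j(e_i+\tau\one_i)\ge1+(1-2\eta)\tau-\frac t{16}.$$
Apply submodularity to $e_i+e_j$ and $\tau\one_j$. Their minimum is $\tau e_i$, and their maximum dominates $e_i+\tau\one_i$. Thus
$$h_j(e_i+e_j)\ge h_j(e_i+\tau\one_i)+p_{ij}(\tau)-A_j(\tau)\ge1+\Big(\frac12-3\eta\Big)\tau-\frac t{16}\ge1+\frac t6,$$
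where we used $\tau\ge t/2$ and $\eta<\frac1{170}$. This proves \eqref{goal}, and with it Proposition \ref{onescale} and Theorem \ref{upper}.

\section{An application to discrete geometry}

Following \cite{GIM}, call a family of $N$-point sets $P$ \emph{$s$-adaptable} if
$$N^{-2}\sum_{p\ne p'\in P}|p-p'|^{-s}\lesssim1.$$
For $s>1$, one might expect such sets to determine $\gtrsim N^{1/s}$ volumes that are $N^{-1/s}$-separated, provided that they do not concentrate near a hyperplane. In high dimensions this fails for $s$ almost as large as $2$.

\begin{theorem}
Let $d\ge3$ and $1<s<2-\sqrt{2/(d-1)}$. There are $c>0$ and arbitrarily large $s$-adaptable sets $P\subset\Omega$ with the following properties. Their normalized counting measures converge to a measure equivalent to Lebesgue measure on $\Omega$. Every $N^{-1/s}$-separated subset of $\V(P)$, where $N=\#P$, has $O(N^{1/s-c})$ elements.
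\end{theorem}

\begin{proof}
In Section \ref{example}, take $m=\lceil\sqrt{2(d-1)}\,\rceil$ and $P=\{e^u(1,y):u\in U,\ y\in Y\}$. Then $N\approx M^{m(1+\alpha)}$, and the points are $\gtrsim\epsilon^m$-separated. The normalized counting measure obeys the $(1+\alpha)$-Frostman bound above the scale $\epsilon^m$. Since $s<1+\alpha$, the sets are $s$-adaptable and $N^{-1/s}\lesssim\epsilon^m$. The proof of \eqref{small} covers $\V(P)$ by intervals of length $\epsilon^m$ whose total length is $O(N^{-c})$, for some $c>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFIOP} T. Borges, B. Foster, A. Iosevich, Y. Ou and E. Palsson, \emph{Pinned simplex volumes from thin sets in Euclidean spaces}, arXiv:2611.21833.

\bibitem{BOZ} P. Bright, A. Ortiz and D. Zakharov, \emph{A continuum Beck-type theorem for hyperplanes}, arXiv:2510.10907.

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. (2025).

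\bibitem{EHI} M. B. Erdo\u gan, D. Hart and A. Iosevich, \emph{Multiparameter projection theorems with applications to sums-products and finite point configurations in the Euclidean setting}, in Recent Advances in Harmonic Analysis and Applications, Springer, 2013.

\bibitem{Fal82} K. J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika 29 (1982), 109--115.

\bibitem{Fal85} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985), 206--212.

\bibitem{GP} J. Gaitan Montejo and E. A. Palsson, \emph{On volumes of simplices in intermediate dimensions}, arXiv:2605.22450.

\bibitem{GIM} A. Greenleaf, A. Iosevich and M. Mourgoglou, \emph{On volumes determined by subsets of Euclidean space}, arXiv:1110.6790.

\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.

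\bibitem{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019), 1886--1948.

\bibitem{Lev} V. F. Lev, \emph{Structure theorem for multiple addition and the Frobenius problem}, J. Number Theory 58 (1996), 79--88.

\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{OR} T. Orponen and K. Ren, \emph{On the projections of almost Ahlfors regular sets}, arXiv:2411.04528.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Furstenberg-type estimates under mild non-concentration assumptions}, arXiv:2603.19171.

\bibitem{OSW} T. Orponen, P. Shmerkin and H. Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, arXiv:2209.00348.

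\bibitem{Rai} D. A. Raikov, \emph{On the addition of point-sets in the sense of Schnirelmann}, Mat. Sbornik 5 (1939), 425--440.

\bibitem{Ren} K. Ren, \emph{Discretized radial projections in $\R^d$}, arXiv:2309.04097.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Ruz} I. Z. Ruzsa, \emph{Diameter of sets and measure of sumsets}, Monatsh. Math. 112 (1991), 323--328.

\bibitem{SY} P. Shmerkin and A. Yavicoli, \emph{On the volumes of simplices determined by a subset of $\R^d$}, arXiv:2310.17855.

\end{thebibliography}

\end{document}
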